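\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{probl}{Problem}
\newtheorem{ques}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\M{\mathcal{M}}
\def\Mw{\mathcal{M}_{\mathrm{w}}}
\def\Ms{\mathcal{M}_{\mathrm{s}}}
\def\dd{\,\mathrm{d}}

\title{A dichotomy for the infinite dimensional moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask on which infinite dimensional spaces the moment problem can be solved by a condition on the moments. For Fr\'echet spaces with a basis we prove that only two things can happen. Either positivity and a natural convergence condition characterize the moment functionals, as in the Riesz--Haviland theorem, or the moment functionals form a complete analytic set, so that no Borel condition characterizes them. We locate the border exactly. For measures with finite weak moments it is given by a summing property slightly weaker than nuclearity. For measures with finite strong moments on a Banach space it is the existence of a separating polynomial. Thus this problem has a Borel solution on $L^p$ if and only if $p$ is an even integer. For continuous functionals on the symmetric algebra of a countably Hilbert space with a basis, the border is nuclearity itself. In particular, already for a Hilbert space, the existence of finite dimensional representing measures fulfilling Prokhorov's condition is not equivalent to any Borel condition on the moments.
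\end{abstract}
\maketitle

\section*{Introduction}

\noindent
This paper concerns the following form of the moment problem in infinitely many variables.

\begin{probl}\label{MP}\ \\
Let $A:=\RR[X_1,X_2,\ldots]$ and let $E$ be an infinite dimensional space of functions or distributions, identified by means of a basis with a subspace of $\RR^\NN$. Which conditions on a linear functional $L:A\to\RR$ with $L(1)=1$ are necessary and sufficient for the existence of a Radon measure $\mu$ on $E$ such that $L(f)=\int_E f\dd\mu$ for all $f\in A$?
\end{probl}

This is the case $K=E$ of the problem which Infusino, Kuhlmann, Kuna and Michalski \cite{IKKM22} pose for an arbitrary unital commutative real algebra. For $E=\RR^\NN$ the answer is the same as in finite dimensions: $L$ has to be non-negative on non-negative polynomials (see \cite{AJK15}, \cite{GKM16}, \cite{IKKM22}). For duals of nuclear spaces there is a well developed theory, in which one adds the continuity of the moments (see, e.g., \cite{BK}, \cite{BY75}, \cite{Heg75}, \cite{IKKM24}, \cite{Schmu18}).

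Much less is known outside the nuclear class, which contains no infinite dimensional Banach space. There are sufficient trace conditions in the Hilbertian case \cite{IKKM24} and results for balls in Sobolev spaces \cite{HR}. The memoir \cite{JK} treats existence, uniqueness and convergence questions for the moments of a given random vector in a Banach space. The closest results to ours are two necessary and sufficient criteria. By \cite[Theorem~3.10]{IKKM22}, a representing Radon measure exists if and only if the finite dimensional restrictions of $L$ have representing measures which together fulfill Prokhorov's condition. In \cite[Section~2.2]{IKKM24} Prokhorov's condition is replaced by a concentration condition relative to a Hilbertian seminorm of finite trace. Both criteria ask for the existence of a suitable family of measures, so neither is a condition on the moments. To understand when Prokhorov's condition holds is singled out as a fundamental problem in \cite[Section~3.4]{IKKM22}, and the role of nuclearity is among the questions of \cite[Section~3]{IK17}.

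We determine when a condition on the moments exists. By such a condition we mean a Borel subset of the space of all moment sequences. This notion is very generous. It covers everything that can be obtained from the moments by countably many inequalities, limits, suprema and logical operations, and in particular all the usual positivity, continuity, growth and trace conditions. At the opposite extreme are the complete analytic sets, which are not Borel. Deciding membership in such a set is as hard as deciding whether a countable tree has an infinite branch.

We prove that on a Fr\'echet space $E$ with a basis there is nothing in between. Either the Riesz--Haviland theorem holds, with the evident necessary convergence condition added, or the set of moment functionals is complete analytic. The first alternative occurs exactly in the following cases.
\begin{enumerate}[(1)]
\item For measures with finite weak moments: when every continuous seminorm on $E$ is absolutely $k$-summing for some $k$ (Theorem~\ref{main-weak}). This class is strictly larger than the class of nuclear spaces, but it contains no infinite dimensional Banach space.
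\item For measures with finite strong moments: when every continuous seminorm has a power dominated by a continuous polynomial (Theorem~\ref{main-strong}). A Banach space has this property if and only if it has a separating polynomial in the sense of Kurzweil \cite{Kur}. So there is an explicit criterion on $L^2$ and $L^4$, and there is none on $L^1$, $L^3$ or $C[0,1]$ (Corollary~\ref{cor-Banach}).
\end{enumerate}
In both cases we then solve the moment problem on every closed subset of $E$ (Theorem~\ref{closed}). We also treat the classical setting of continuous functionals on the symmetric algebra $S(V)$ of a space $V$ of test functions. If $V$ is a countably Hilbert space with a basis, then the existence of a representing Radon measure is a Borel condition if and only if $V$ is nuclear (Theorem~\ref{main-nuclear}). Hence the quantifier over measures cannot be removed from the criteria of \cite{IKKM22} and \cite{IKKM24}. This contrasts with characteristic functionals on a Hilbert space, which are described by Sazonov's theorem.

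The sufficiency proofs are short and follow the line of Minlos and Schwartz \cite{S73}. The main work is in the converse, for which we turn a tree into a linear functional. We start from an indeterminate moment problem with exactly two extreme solutions. The choice between them is a bit of information which the moments do not see. Constraints on the support force infinitely many such bits to follow the tree. The geometry of $E$ enters through pairs of measures with the same moments, one living on large vectors and the other concentrated near the origin. Suitable pairs exist when the conditions in (1) or (2) fail, and the bits decide which member of each pair is used. If the tree has no infinite branch, every representing measure has to use too many large vectors.

Section~\ref{sec:prelim} fixes the setting and recalls the results we use. Section~\ref{sec:trees} contains the construction just described. The main theorems and their applications are in Section~\ref{sec:main}.

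\section{Preliminaries}\label{sec:prelim}

\subsection{Fr\'echet spaces with a basis}\

Throughout, $\NN=\{1,2,\ldots\}$ and $E$ is a real Fr\'echet space with a Schauder basis $(e_i)_{i\in\NN}$. We identify $x\in E$ with its coefficient sequence $(x_i)\in\RR^\NN$. For an interval $I\subseteq\NN$ let $P_I$ be the corresponding coordinate projection of $\RR^\NN$. Set $P_n:=P_{[1,n]}$ and $P_{m,n}:=P_n-P_m$ for $m<n$. If $I$ is finite, we identify $\RR^I$ with the span of $\{e_i:i\in I\}$.

A continuous seminorm $p$ on $E$ is \emph{monotone} if $p(P_Ix)\leq p(x)$ for all intervals $I$. We extend such a seminorm to $\RR^\NN$ by $p(x):=\sup_np(P_nx)\in[0,\infty]$. The $P_I$ are equicontinuous on $E$, so the topology of $E$ is defined by monotone seminorms $\|\cdot\|_1\leq\|\cdot\|_2\leq\cdots$. Then
\begin{equation}\label{eq:E}
E=\{x\in\RR^\NN:\ \lim\nolimits_{m}\|x-P_mx\|_l=0\text{ for all }l\}.
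\end{equation}
Hence $E$ is a Borel subset of $\RR^\NN$. The Borel probability measures on $\RR^\NN$ carried by $E$ are the Radon probability measures on the Polish space $E$. We write $B_l':=\{\varphi\in E':|\varphi|\leq\|\cdot\|_l\}$.

\begin{dfn}
A continuous seminorm $p$ on $E$ is called
\begin{enumerate}[(a)]
\item \emph{summing} if there are $l\in\NN$, an even $k\in\NN$ and $C>0$ such that
\begin{equation}\label{eq:summing}
\sum_r p(y_r)^k\leq C\sup_{\varphi\in B_l'}\sum_r\varphi(y_r)^k\quad\text{for all finite families }(y_r)\text{ in }E;
\end{equation}
\item \emph{polynomially dominated} if $p^d\leq q$ for some continuous homogeneous polynomial $q$ on $E$ of degree $d\geq1$.
\end{enumerate}
We call $E$ \emph{summing}, resp.\ \emph{polynomially dominated}, if all its continuous seminorms are.
\end{dfn}

\begin{rem}\label{rem:spaces}
The facts on summing operators used here are in \cite[Chapters 2 and 4]{DJT}.
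\begin{enumerate}[(i)]
\item By Pietsch's domination theorem, \eqref{eq:summing} yields a probability measure $\lambda$ on $B_l'$ with
\begin{equation}\label{eq:Pietsch}
p(x)^k\leq C\int_{B_l'}\varphi(x)^k\dd\lambda(\varphi),\quad\forall x\in E.
\end{equation}
So summing spaces are polynomially dominated.
\item Nuclear spaces are summing, with $k=2$. The converse holds if the topology is given by Hilbertian seminorms, because $k$-summing operators between Hilbert spaces are Hilbert--Schmidt. It fails in general. The space with the norms $\|x\|_l:=\sup_ii^{-1/l}|x_i|$ is summing (take $k>l(l+1)$), and it is not nuclear by the Grothendieck--Pietsch criterion.
\item By the Dvoretzky--Rogers theorem, no infinite dimensional Banach space is summing.
\item A \emph{separating polynomial} on a Banach space is a continuous polynomial $q$ with $q(0)=0$ and $\inf_{\|x\|=1}q(x)>0$. It can always be taken homogeneous, so it exists if and only if the space is polynomially dominated. Such spaces are superreflexive. The spaces $\ell^p$ and $L^p[0,1]$ have a separating polynomial if and only if $p$ is an even integer (see \cite{Kur} and the survey \cite{GJ}).
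\end{enumerate}
\end{rem}

\subsection{Moment functionals}\

All linear functionals $L$ on $A$ are normalized by $L(1)=1$. A \emph{representing measure} for $L$ is a Borel probability measure $\mu$ on $\RR^\NN$ such that every $f\in A$ is integrable with integral $L(f)$.

\begin{dfn}
We denote by $\M(E)$ the set of all $L$ which have a representing measure $\mu$ carried by $E$. We write $L\in\Mw(E)$ if $\mu$ can be chosen with finite \emph{weak moments}, i.e., $\int|\varphi|^k\dd\mu<\infty$ for all $\varphi\in E'$ and $k\in\NN$. We write $L\in\Ms(E)$ if $\mu$ can be chosen with finite \emph{strong moments}, i.e., $\int\|x\|_l^k\dd\mu<\infty$ for all $k,l\in\NN$.
\end{dfn}

We consider the following conditions on $L$. The limits are taken as $n>m\to\infty$.
\begin{itemize}
\item[(P)] $L(f)\geq0$ for every $f\in A$ which is non-negative on $\RR^\NN$.
\item[(W)] For all $k,l\in\NN$, $\ \sup_{\varphi\in B_l'}|L((\varphi\circ P_{m,n})^{2k})|\to0$.
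\item[(S)] For all $k,l\in\NN$, $\ \sup_q|L(q\circ P_{m,n})|\to0$, where $q$ runs over the homogeneous polynomials on $E$ of degree $k$ with $|q|\leq\|\cdot\|_l^k$.
\end{itemize}
Condition (P) says that all finite dimensional restrictions of $L$ are moment functionals. We need the Riesz--Haviland theorem for countably many variables (see \cite[Theorem~5.1]{AJK15}, \cite[Theorem~5.1]{GKM16}, \cite[Section~3.2]{IKKM22}).

\begin{thm}\label{Haviland}
Let $K\subseteq\RR^\NN$ be closed. If $L(f)\geq0$ for all $f\in A$ which are non-negative on $K$, then $L$ has a representing measure carried by $K$.
\end{thm}

\begin{lem}\label{lem:nec}
Every $L\in\Ms(E)$ fulfills {\rm(S)}. A functional $L\in\M(E)$ belongs to $\Mw(E)$ if and only if it fulfills {\rm(W)}.
\end{lem}
\begin{proof}
Let $\mu$ be a representing measure carried by $E$. The supremum in (S) is at most $\int\|x-P_mx\|_l^k\dd\mu$. If the strong moments are finite, this tends to $0$ by dominated convergence.

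If (W) holds, then $(\varphi\circ P_n)_n$ is Cauchy in $L^{2k}(\mu)$ and converges pointwise to $\varphi$, so the weak moments are finite. Conversely, suppose that they are finite. The closed graph theorem, applied to the Banach space spanned by $B_l'$, gives
\begin{equation}\label{eq:cg}
M_{k,l}:=\sup_{\varphi\in B_l'}\int\varphi^{4k}\dd\mu<\infty .
\end{equation}
If $\varphi\in B_l'$, then $\psi:=\varphi\circ P_{m,n}\in B_l'$ and $|\psi(x)|\leq\|x-P_mx\|_l$. Hence for every $\delta>0$ we have $\int\psi^{2k}\dd\mu\leq\delta^{2k}+M_{k,l}^{1/2}\mu(\|x-P_mx\|_l>\delta)^{1/2}$, which yields (W).
\end{proof}

\subsection{Borel and analytic sets}\

With the topology of pointwise convergence, the functionals on $A$ form a Polish space. A supremum of continuous functions is Borel, so (P), (W) and (S) are Borel conditions. Recall that a set is \emph{analytic} if it is the projection of a Borel set. The map $\mu\mapsto\int f\dd\mu$ is Borel for every non-negative Borel function $f$ (see \cite[Section~17.E]{Kec}). Therefore $\M(E)$ and $\Ms(E)$ are analytic, and so is $\Mw(E)$ by Lemma~\ref{lem:nec}.

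A \emph{tree} is a non-empty set $T$ of finite sequences of natural numbers which is closed under taking initial segments. A \emph{branch} of $T$ is an infinite sequence all of whose finite initial segments lie in $T$. The trees form a closed subset of $\{0,1\}^{\NN^{<\NN}}$. An analytic set $\mathcal{S}$ of functionals is \emph{complete analytic} if there is a continuous map $T\mapsto L_T$ such that $L_T\in\mathcal{S}$ if and only if $T$ has a branch. By \cite[Theorem~27.1]{Kec}, every analytic subset of $\NN^\NN$ is then a continuous preimage of $\mathcal{S}$. In particular, $\mathcal{S}$ is not Borel.

\section{Trees as moment functionals}\label{sec:trees}

For signed measures on a finite dimensional space, we write $\alpha\sim\beta$ if all their absolute moments are finite and they give the same integral to every polynomial.

\subsection{An indeterminate moment problem}\

Let $\Lambda_0:=\{2^n:n\geq0\text{ even}\}$, $\Lambda_1:=\{2^n:n\geq1\text{ odd}\}$ and $\Lambda:=\Lambda_0\cup\Lambda_1$. Consider Euler's entire function
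$$
G(z):=c\prod_{j\geq0}(1-2^{-j}z)=\sum_{n\geq0}(-1)^nw_nz^n ,
$$
where $c>0$ is chosen so that $G(-1)=2$. Then $w_n>0$ and $w_n=O(2^{-n})$. Since $G(2^k)=0$ for all $k\geq0$, the measures
$$
\rho_0:=\sum_{n\text{ even}}w_n\delta_{2^n}\qquad\text{and}\qquad\rho_1:=\sum_{n\text{ odd}}w_n\delta_{2^n}
$$
are probability measures with the same moments $s_k:=G(-2^k)/2$. Examples of this kind are classical (see, e.g., \cite{Chr}), and part (ii) of the next lemma is a case of Boas' theorem \cite{Boas}.

\begin{lem}\label{lem:rigid}\
\begin{enumerate}[(i)]
\item Let $\kappa\sim\kappa'$ be positive measures on $\Lambda$ whose $k$-th moments are $O(s_k)$. Then $\kappa-\kappa'$ is a multiple of $\rho_0-\rho_1$. In particular, a positive measure on $\Lambda$ whose moment sequence is proportional to $(s_k)$ is a non-negative combination of $\rho_0$ and $\rho_1$.
\item For each $j\geq0$ there is a signed measure $\eta_j$ on $\Lambda$ with finite absolute moments such that $\int t^k\dd\eta_j=\delta_{jk}$ for all $k\geq0$.
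\end{enumerate}
\end{lem}
\begin{proof}
(i) Set $F(z):=\sum_n(\kappa-\kappa')(\{2^n\})z^n$. Then $F$ is entire, $|F(z)|\leq Cs_k$ for $|z|\leq2^k$, and $F(2^k)=0$ for all $k\geq0$. So $F/G$ is entire. On the circle $|z|=\frac34 2^k$ we have
$$
\frac{2s_k}{|G(z)|}\leq\prod_{i=-\infty}^k\frac{1+2^i}{|1-\frac342^i|}\leq C'\Big(\frac43\Big)^k .
$$
Thus $F/G=o(|z|)$ on these circles, and $F/G$ is constant by Cauchy's estimates. For the last claim take a multiple of $\rho_0$ as $\kappa'$.

(ii) The entire function $G(z)/(1-2^{-j}z)$ vanishes at $2^k$ exactly when $k\neq j$. Normalize it to have the value $1$ at $2^j$, write it as $\sum_nb_nz^n$, and set $\eta_j:=\sum_nb_n\delta_{2^n}$.
\end{proof}

\subsection{Large and small measures with the same moments}\

For a vector $v$, let $\eta_j^v$ be the image of $\eta_j$ under $t\mapsto tv$. If $f$ is a homogeneous polynomial of degree $k$, then
\begin{equation}\label{eq:eta}
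\int f\dd\eta_j^v=\delta_{jk}f(v).
\end{equation}
For $j\geq1$ the measure $R^{-j}\eta_j^{Rv}$ has the same moments as $\eta_j^v$, while its absolute moments of order less than $j$ tend to $0$ as $R\to\infty$. We denote by $D_N$ the linear span of $\{e_i:i>N\}$.

\begin{lem}\label{lem:weakpair}
Let $p$ be a continuous seminorm on $E$ which is not summing. Let $N,l\in\NN$, $k\in\NN$ even and $\varepsilon>0$. Then there are a finite interval $I\subset(N,\infty)$ and probability measures $\alpha\sim\beta$ on $\RR^I$ such that
$$
\alpha(p\geq1)=1,\qquad\beta(\{0\})\geq1-\varepsilon,\qquad\sup_{\varphi\in B_l'}\int\varphi^k\dd\beta\leq\varepsilon .
$$
\end{lem}
\begin{proof}
We first work on $\RR$. Choose $R_j\geq1$ such that $\tau_j:=R_j^{-j}\eta_j^{R_j}$ satisfies $\int(1+t)^{j-1}\dd|\tau_j|\leq2^{-j}\varepsilon$. Then $\tau:=\sum_{j\geq1}\tau_j$ is carried by $[1,\infty)$ and has total variation at most $\varepsilon$. By \eqref{eq:eta}, $\tau\sim\delta_1-\delta_0$. Normalizing $\delta_1+\tau_-$ and $\delta_0+\tau_+$, we get probability measures $\alpha'\sim\beta'$ with $\alpha'([1,\infty))=1$ and $\beta'(\{0\})\geq1-\varepsilon$.

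Next, there is no $C$ for which \eqref{eq:summing} holds, with the given $k$ and $l$, for all finite families in $D_N$. Otherwise the seminorm $p\circ(1-P_N)$ would be summing, by density and because $\varphi\circ(1-P_N)\in B_l'$ for $\varphi\in B_l'$. The finite rank seminorm $p\circ P_N$ is summing with the same exponent, so $p$ would be summing.

Hence for every $\delta>0$ there are finitely many $y_r\in D_N$ with $p(y_r)>0$, $\sum_rp(y_r)^k=1$ and $\sum_r\varphi(y_r)^k\leq\delta$ for all $\varphi\in B_l'$. The probability measure $\sigma:=\sum_rp(y_r)^k\delta_{y_r/p(y_r)}$ is carried by $\{p=1\}$, and $\int\varphi^k\dd\sigma\leq\delta$ for $\varphi\in B_l'$. Let $\alpha$ and $\beta$ be the images of $\alpha'\otimes\sigma$ and $\beta'\otimes\sigma$ under $(t,y)\mapsto ty$. They have the required properties if $\delta\int t^k\dd\beta'\leq\varepsilon$.
\end{proof}

\begin{lem}\label{lem:strongpair}
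Let $p$ be a monotone seminorm on $E$ which is not polynomially dominated. Let $N,k,l\in\NN$ and $\varepsilon>0$. Then there are a finite interval $I\subset(N,\infty)$ and probability measures $\alpha\sim\beta$ on $\RR^I$ such that
$$
\alpha(p\geq1)=1,\qquad\int p^k\dd\alpha\leq2,\qquad\int\|y\|_l^k\dd\beta(y)\leq\varepsilon .
$$
\end{lem}
\begin{proof}
We may enlarge $l$ so that $p$ is $\|\cdot\|_l$-continuous. We first observe:
\begin{itemize}
\item[($*$)] There is no $n$ such that $p^d\leq q$ on $D_n$ for a homogeneous polynomial $q$ on $D_n$ of even degree $d\geq2$ with $|q|\leq C\|\cdot\|_l^d$.
\end{itemize}
Indeed, by polarization $q$ would extend continuously to the closure of $D_n$. Then $p(x)^d$ would be bounded on $E$ by a multiple of $(\sum_{i\leq n}x_i^2)^{d/2}+q(x-P_nx)$.

By ($*$) with $q=0$, there is $n>N$ with $p(e_n)>0$. Set $b:=e_n/p(e_n)$. Let $Z$ be the direct sum of the symmetric tensor powers of $D_n$ of orders $1,\ldots,k$, with the seminorm
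$$
\pi(z):=\inf\Big\{\sum_{j,r}|\lambda_{j,r}|:\ z=\sum_{j=1}^k\sum_r\lambda_{j,r}v_{j,r}^{\otimes j},\ \ v_{j,r}\in D_n,\ \|v_{j,r}\|_l\leq1\Big\},
$$
where all sums are finite. We claim that $\pi$ has infimum $0$ on the convex hull of
$$
\{y+y^{\otimes2}+\cdots+y^{\otimes k}:\ y\in D_n,\ p(y)=1\}.
$$
If the infimum were $\gamma>0$, the Hahn--Banach theorem would give homogeneous polynomials $f_j$ of degree $j$ on $D_n$ with $|f_j|\leq\|\cdot\|_l^j$ and $f_1+\cdots+f_k\geq\gamma$ on $\{p=1\}$. For $d:=2\cdot k!$ the non-negative $d$-homogeneous polynomial $\sum_jf_j^{d/j}$ would be bounded away from $0$ on $\{p=1\}$. A multiple of it would contradict ($*$).

So for every $\delta>0$ there is a finitely supported probability measure $\sigma$ on $D_n\cap\{p=1\}$ such that
\begin{equation}\label{eq:rep}
\int y^{\otimes j}\dd\sigma(y)=\sum_r\lambda_{j,r}v_{j,r}^{\otimes j}
\end{equation}
for $1\leq j\leq k$, with $\|v_{j,r}\|_l\leq1$ and $\sum_{j\leq k}\sum_r|\lambda_{j,r}|<\delta$. For $j>k$ we use the atoms and weights of $\sigma$ as the $v_{j,r}$ and $\lambda_{j,r}$, so that \eqref{eq:rep} holds for all $j\geq1$. Choose a finite interval $I$ starting at $n$ such that $\RR^I$ contains all these vectors, and a norm $|\cdot|\geq\|\cdot\|_l$ on $\RR^I$. Set
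$$
\tau_j:=R_j^{-j}\sum_r\lambda_{j,r}\,\eta_j^{R_jv_{j,r}},\qquad\tau:=\sum_{j\geq1}\tau_j .
$$
Here $R_j:=1$ for $j\leq k$, while for $j>k$ we take $R_j$ so large that $\int(1+|y|)^{j-1}\dd|\tau_j|\leq2^{-j}\delta$. By \eqref{eq:eta} and \eqref{eq:rep}, $\tau\sim\sigma-\delta_0$. Moreover $\int(1+\|y\|_l)^k\dd|\tau|\leq C\delta$, where $C$ depends only on $k$.

Let $\tau'$ be the convolution $\tau*\eta_0^b$. As $\eta_0^b\sim\delta_0$, we still have $\tau'\sim\sigma-\delta_0$. Also $\int(1+\|y\|_l)^k\dd|\tau'|\leq C'\delta$, with $C'$ independent of $\delta$. The measure $\tau'$ is carried by vectors $tb+y$ with $t\geq1$ and $y\in D_n$, and $p(tb+y)\geq t\geq1$ by monotonicity. For small $\delta$, the normalizations $\alpha$ of $\sigma+\tau'_-$ and $\beta$ of $\delta_0+\tau'_+$ have the required properties.
\end{proof}

\subsection{The construction}\

Fix a bijection $j\mapsto(k_j,m_j)$ from $\NN$ onto $\NN^2$. Let $\Omega$ be the set of all sequences $u=(u_0,u_1,u_2,\ldots)$ in $\Lambda$. For $j\geq1$, we say that $j$, or the pair $(k_j,m_j)$, is \emph{on} if $u_j\in\Lambda_1$, and \emph{off} otherwise. We say that $u$ \emph{spells} the finite sequence $(a_1,\ldots,a_r)$ if, for every $k\leq r$, the pair $(k,a_k)$ is off and the pairs $(k,m)$ with $m<a_k$ are on.

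The extra variable $u_0$ will be tied to the others through rare events. For $j\geq1$ choose an odd number $n_j$ so large that
\begin{equation}\label{eq:fj}
f_j(t):=(1-2^{-n_j}t)^2(1-2^{-n_j-2}t)^2\quad\text{satisfies}\quad\int(f_j-1)^2\dd\rho_0\leq16^{-j}.
\end{equation}
We call $j\geq1$ \emph{special} for $u$ if $u_j\in\{2^{n_j},2^{n_j+2}\}$. We call $u$ \emph{coherent} if the least special $j$, when there is one, satisfies
$$
u_j=2^{n_j}\ \Rightarrow\ u_0\in\Lambda_0,\qquad\qquad u_j=2^{n_j+2}\ \Rightarrow\ u_0\in\Lambda_1 .
$$

The construction depends on the following data:
\begin{itemize}
\item disjoint finite intervals $I_1,I_2,\ldots$ such that $J:=\NN\setminus\bigcup_jI_j$ is infinite;
\item probability measures $\alpha_j\sim\beta_j$ on $\RR^{I_j}$ and closed sets $C_j\subseteq\RR^{I_j}$ with $\alpha_j(C_j)=1$;
\item sets $\Gamma_j\subseteq\Omega$, each depending on finitely many coordinates.
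\end{itemize}

\begin{prop}\label{prop:constr}
Given these data, there are a continuous map $T\mapsto L_T$ from trees to functionals on $A$ and multiples $u_0,u_1,\ldots$ of coordinate functions on $\RR^\NN$ with the following properties.
\begin{enumerate}[(i)]
\item $L_T(\prod_ju_j^{b_j})=\prod_js_{b_j}$ for all monomials. For every representing measure of $L_T$, almost surely the sequence $u$ lies in $\Omega$, is coherent and spells only elements of $T$, and $P_{I_j}x\in C_j$ whenever $u\in\Gamma_j$.
\item If $(a_k)$ is a branch of $T$, then $L_T$ is represented by the law of a random sequence $x$ such that:
\begin{enumerate}[(a)]
\item for $j\geq1$, the law of $u_j$ is $\rho_1$ if $m_j<a_{k_j}$ and $\rho_0$ otherwise;
\item given $u$, the law of $Y_j:=P_{I_j}x$ is $\alpha_j$ if $u\in\Gamma_j$ and $\beta_j$ otherwise;
\item for every $l$, the sum $\sum_{i\in J}\|x_ie_i\|_l$ has finite moments of all orders.
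\end{enumerate}
\end{enumerate}
\end{prop}
\begin{proof}
Let $A_0$ be the polynomial algebra in variables $u_0,u_1,\ldots$ and $y_j\in\RR^{I_j}$, $j\in\NN$. Let $L_0$ be the functional on $A_0$ given by the product of the measure $\rho_0$ in each $u_j$ and of $\beta_j$ in each $y_j$.

Consider the following countable list of constraints: $u_j\in\Lambda$; the coherence rule for the case that $j$ is the least special index; ``$u\in\Gamma_j\Rightarrow y_j\in C_j$''; and, for each finite sequence $a$, ``$u$ does not spell $a$''. Each involves finitely many variables, and we include in it that its $u$-variables lie in $\Lambda$. Since $\Lambda$ is closed and discrete, each constraint defines a closed subset of a Euclidean space. Its complement is a countable union of open balls, so the constraint is equivalent to countably many inequalities $g\geq0$ with $g\in A_0$. List all these polynomials as $g_1,g_2,\ldots$. Set $\chi_n(T):=0$ if $g_n$ comes from a constraint ``$u$ does not spell $a$'' with $a\in T$, and $\chi_n(T):=1$ otherwise.

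We enforce the inequalities by slack variables $z_n$. For $f\in A_0$ define
$$
L_T\Big(f\prod_nz_n^{b_n}\Big):=\begin{cases}L_0\big(f\prod_n(\chi_n(T)g_n)^{b_n/2}\big)&\text{if all }b_n\text{ are even},\\0&\text{otherwise.}\end{cases}
$$
Each of these values depends on finitely many $\chi_n(T)$, so $L_T$ is continuous in $T$. Enumerate all the variables $u_j$ and $z_n$ as $(\xi_i)_{i\in J}$. For fixed $i$, the number $L_T(\xi_i^{2i})$ takes at most two values. So we can choose $\varepsilon_i>0$, independent of $T$, with
\begin{equation}\label{eq:eps}
\varepsilon_i\|e_i\|_i\,|L_T(\xi_i^{2i})|^{1/(2i)}\leq2^{-i}.
\end{equation}
Putting $X_i:=\varepsilon_i\xi_i$ for $i\in J$ and $(X_i)_{i\in I_j}:=y_j$, we identify $A_0[z_1,z_2,\ldots]$ with $A$.

(i) The formula for the moments is clear. Since $L_T((z_n^2-\chi_n(T)g_n)^2)=0$, we have $\chi_n(T)g_n=z_n^2\geq0$ almost surely for every representing measure.

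(ii) Choose $u_1,u_2,\ldots$ independently with the laws in (a). Given these, choose $u_0$ with law $\rho_1$ if there is a least special $j$ and $u_j=2^{n_j+2}$, and with law $\rho_0$ otherwise. Given $u$, choose the $Y_j$ independently with the laws in (b). Then $u$ is coherent and spells only initial segments of the branch, so $\chi_n(T)g_n\geq0$ almost surely for all $n$. Set $z_n:=\pm(\chi_n(T)g_n)^{1/2}$ with independent uniform signs.

Each of these variables has finite moments of all orders. Since $\rho_0\sim\rho_1$ and $\alpha_j\sim\beta_j$, successive conditioning shows that the joint moments of $u$ and the $Y_j$ are given by $L_0$. Hence the joint moments of all the variables are given by $L_T$. Finally, for $i\in J$ with $i\geq\max(r,l)$, the $L^r$-norm of $\|x_ie_i\|_l$ is at most $2^{-i}$ by \eqref{eq:eps}. This gives (c).
\end{proof}

The next lemma describes \emph{all} representing measures when there is no branch. In part (ii), the difficulty is that a representing measure might let the bits depend on $u_0$. Coherence prevents this.

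\begin{lem}\label{lem:nobranch}
Let $T$ be a tree without a branch and let $\mu$ be a representing measure for $L_T$.
\begin{enumerate}[(i)]
\item There are $k\in\NN$ and $\delta>0$ such that $\mu(u_j=2^n)\geq\delta w_n$ for all odd $n$ and all $j$ with $k_j=k$.
\item There are $k\in\NN$ and $\delta>0$ such that $\mu(j\text{ is on},\ u_0\in\{2^{2k},2^{2k+1}\})\geq\delta$ for all large $j$ with $k_j=k$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Omega_k$ be the event that $(k,m)$ is on for all $m$. Outside $\bigcup_k\Omega_k$, the sequence $u$ spells all initial segments of some infinite sequence. As $T$ has no branch, Proposition~\ref{prop:constr}-(i) gives $\mu(\bigcup_k\Omega_k)=1$.

(i) Choose $k$ with $\delta:=\mu(\Omega_k)>0$. By Lemma~\ref{lem:rigid}-(i), the law of $u_j$ is $(1-t)\rho_0+t\rho_1$, where $t$ is the probability that $j$ is on. If $k_j=k$, then $t\geq\delta$.

(ii) Set $h_j:=\prod_{1\leq i<j}f_i(u_i)\geq0$. The moments of $u$ are those of a product measure, so \eqref{eq:fj} gives
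$$
\|h_j\|_{L^2(\mu)}\leq\prod_{i\geq1}(1+4^{-i})\leq2,\qquad\|h_{j+1}-h_j\|_{L^2(\mu)}\leq2\cdot4^{-j}.
$$
Thus $h_j$ converges in $L^2(\mu)$ to some $h\geq0$. Since $\|h-1\|_{L^2(\mu)}\leq2/3$, we have $h\neq0$. Fix $j$, and put $\nu:=h_j\mu$ and $c_k:=\min(w_{2k},w_{2k+1})$. We claim that for all $k$
\begin{equation}\label{eq:indep}
\nu(j\text{ is on},\ u_0\in\{2^{2k},2^{2k+1}\})\geq c_k\,\nu(j\text{ is on}).
\end{equation}

We have $\int u_0^au_j^b\dd\nu=cs_as_b$ for all $a,b\geq0$, where $c$ is the mass of $\nu$. For fixed $a$, apply Lemma~\ref{lem:rigid}-(i) to the image of the positive measure $u_0^a\nu$ under $u_j$. We obtain a number $\gamma_a\in[0,cs_a]$ such that
$$
\int_{\{u_j=2^n\}}u_0^a\dd\nu=\gamma_aw_n\quad\text{for all odd }n.
$$
For odd $n$, let $\kappa_n$ be the image under $u_0$ of the restriction of $\nu/w_n$ to $\{u_j=2^n\}$. All the $\kappa_n$ have the same moments $\gamma_a$, and $\gamma_0=\nu(j\text{ is on})$.

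Now $h_j$ vanishes wherever some $i<j$ is special. By coherence, $\kappa_{n_j}$ is therefore carried by $\Lambda_0$ and $\kappa_{n_j+2}$ by $\Lambda_1$. By Lemma~\ref{lem:rigid}-(i) their difference is a multiple of $\rho_0-\rho_1$. Hence $\kappa_{n_j}=\gamma_0\rho_0$, and so $\gamma_a=\gamma_0s_a$ for all $a$. By the same lemma, every $\kappa_n$ is a non-negative combination of $\rho_0$ and $\rho_1$ of mass $\gamma_0$. Thus $\kappa_n(\{2^{2k},2^{2k+1}\})\geq c_k\gamma_0$. Multiplying by $w_n$ and summing over odd $n$ proves \eqref{eq:indep}.

Choose $k$ with $\theta:=\int_{\Omega_k}h\dd\mu>0$. For large $j$ with $k_j=k$, the right-hand side of \eqref{eq:indep} is at least $c_k\int_{\Omega_k}h_j\dd\mu\geq c_k\theta/2$. By the Cauchy--Schwarz inequality, (ii) holds with $\delta:=(c_k\theta/4)^2$.
\end{proof}

\section{The dichotomy for the moment problem}\label{sec:main}

\subsection{Main results on Problem \ref{MP}}\

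\begin{thm}\label{main-weak}
For a Fr\'echet space $E$ with a basis, the following are equivalent.
\begin{enumerate}[(a)]
\item $E$ is summing.
\item A functional belongs to $\Mw(E)$ if and only if it fulfills {\rm(P)} and {\rm(W)}.
\item $\Mw(E)$ is a Borel set.
\end{enumerate}
If they fail, then both $\Mw(E)$ and $\M(E)$ are complete analytic, and no Borel set lies between them.
\end{thm}

\begin{thm}\label{main-strong}
For a Fr\'echet space $E$ with a basis, the following are equivalent.
\begin{enumerate}[(a)]
\item $E$ is polynomially dominated.
\item A functional belongs to $\Ms(E)$ if and only if it fulfills {\rm(P)} and {\rm(S)}.
\item $\Ms(E)$ is a Borel set.
\end{enumerate}
If they fail, then $\Ms(E)$ is complete analytic.
\end{thm}

We derive both theorems from three propositions.

\begin{prop}\label{prop:suff}
Suppose that $E$ is summing and $L$ fulfills {\rm(W)}, or that $E$ is polynomially dominated and $L$ fulfills {\rm(S)}. Then every representing measure $\mu$ for $L$ is carried by $E$ and has finite strong moments.
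\end{prop}
\begin{proof}
Fix $l$ and $r$. In the first case, \eqref{eq:Pietsch} and Jensen's inequality give an even $k$ and some $l'$ such that
$$
\int\|P_{m,n}x\|_l^{kr}\dd\mu\leq C^r\sup_{\varphi\in B'_{l'}}L((\varphi\circ P_{m,n})^{kr}).
$$
In the second case, $\|\cdot\|_l^k\leq q\leq C\|\cdot\|_{l'}^k$ for some $l'$ and some homogeneous polynomial $q$ of degree $k$. The same integral is then at most $L(q^r\circ P_{m,n})$. In both cases it tends to $0$ as $n>m\to\infty$. By monotone convergence in $n$, we get $\int\|x-P_mx\|_l^{kr}\dd\mu\to0$. The integrand decreases in $m$, so it tends to $0$ almost everywhere. The conclusion follows from \eqref{eq:E} and $\|x\|_l\leq\|P_mx\|_l+\|x-P_mx\|_l$.
\end{proof}

\begin{prop}\label{prop:weakhard}
Let $p_1,p_2,\ldots$ be monotone seminorms on $E$, none of which is summing. Then there is a continuous map $T\mapsto L_T$ with the following properties. If $T$ has a branch, then $L_T\in\Mw(E)$. If it has none, then $\liminf_m\mu(p_m\geq m)>0$ for every representing measure $\mu$ of $L_T$.
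\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:weakpair} successively, leaving gaps between the intervals, and dilate the $j$-th pair by $m_j$. We obtain $I_j$ and $\alpha_j\sim\beta_j$ such that $\alpha_j$ is carried by $C_j:=\{y\in\RR^{I_j}:p_{m_j}(y)\geq m_j\}$ and
$$
\beta_j(\{0\})\geq1-2^{-j},\qquad\sup_{\varphi\in B_j'}\Big(\int\varphi^{2j}\dd\beta_j\Big)^{1/(2j)}\leq2^{-j}.
$$
Let $\Gamma_j$ be the set where $j$ is on and $u_0\in\{2^{2k_j},2^{2k_j+1}\}$. Let $L_T$ be given by Proposition~\ref{prop:constr}.

Suppose that $T$ has a branch $(a_k)$, and take $x$ as in Proposition~\ref{prop:constr}-(ii). If $u\in\Gamma_j$, then $u_0$ determines $k_j$, and $m_j<a_{k_j}$. So almost surely $u$ lies in only finitely many $\Gamma_j$. Moreover $\PP(u\notin\Gamma_j,\ Y_j\neq0)\leq2^{-j}$. By the Borel--Cantelli lemma, almost surely only finitely many $Y_j$ are non-zero. Together with property (c), this shows $x\in E$. Let $\varphi\in B_l'$. Since $Y_j$ has the moments of $\beta_j$, the $L^{2j}$-norm of $\varphi(Y_j)$ is at most $2^{-j}$ for $j\geq l$. Using (c) again, we see that $\varphi(x)$ has finite moments of all orders. Hence $L_T\in\Mw(E)$.

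Suppose that $T$ has no branch. On $\{u\in\Gamma_j\}$ we have $p_{m_j}(x)\geq p_{m_j}(P_{I_j}x)\geq m_j$ almost surely. By Lemma~\ref{lem:nobranch}-(ii), $\mu(p_m\geq m)\geq\delta>0$ for all large $m$.
\end{proof}

\begin{prop}\label{prop:stronghard}
If $E$ is not polynomially dominated, then $\Ms(E)$ is complete analytic.
\end{prop}
\begin{proof}
After dropping finitely many seminorms, we may assume that no $\|\cdot\|_l$ is polynomially dominated. Set $\theta_j:=w_{2j+1}\leq1$ and $H_j:=\theta_j^{-1/k_j}$. Apply Lemma~\ref{lem:strongpair} successively to $p=\|\cdot\|_{k_j}$, leaving gaps between the intervals, and dilate the $j$-th pair by $H_j$. We obtain $I_j$ and $\alpha_j\sim\beta_j$ such that $\alpha_j$ is carried by $C_j:=\{y\in\RR^{I_j}:\|y\|_{k_j}\geq H_j\}$ and
$$
\Big(\int\|y\|_{k_j}^j\dd\alpha_j\Big)^{1/j}\leq2H_j,\qquad\Big(\int\|y\|_j^j\dd\beta_j\Big)^{1/j}\leq2^{-j}.
$$
Set $\Gamma_j:=\{u_j=2^{2j+1}\}$, and let $L_T$ be given by Proposition~\ref{prop:constr}.

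Suppose that $T$ has a branch, take $x$ as in Proposition~\ref{prop:constr}-(ii), and fix $r\in\NN$. The probability of $\Gamma_j$ is $\theta_j$ if $j$ is on, and $0$ if $j$ is off. Only finitely many $j$ with $k_j<2r$ are on. Hence, for all but finitely many $j$,
$$
\big(\EE\|Y_j\|_r^r\big)^{1/r}\leq2^{-j}+2\theta_j^{1/r-1/(2r)}.
$$
The right-hand side is summable, and the finitely many remaining terms are finite. Together with property (c), this shows that $x\in E$ almost surely and $\EE\|x\|_r^r<\infty$ for all $r$. So $L_T\in\Ms(E)$.

Suppose that $T$ has no branch, and let $\mu$ be a representing measure. Take $k$ and $\delta$ from Lemma~\ref{lem:nobranch}-(i). For every $j$ with $k_j=k$,
$$
\int\|x\|_k^{k+1}\dd\mu\geq\mu(u\in\Gamma_j)H_j^{k+1}\geq\delta\theta_jH_j^{k+1}=\delta\theta_j^{-1/k}.
$$
As $\theta_j\to0$, the integral is infinite. So $L_T\notin\Ms(E)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main-weak} and \ref{main-strong}]
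In both theorems, (a) implies (b) by Lemma~\ref{lem:nec}, Theorem~\ref{Haviland} and Proposition~\ref{prop:suff}. Also (b) implies (c), since (P), (W) and (S) are Borel conditions. It remains to prove the final assertions when (a) fails, as they show that (c) fails too.

For Theorem~\ref{main-strong} this is Proposition~\ref{prop:stronghard}. For Theorem~\ref{main-weak}, choose $l$ such that $\|\cdot\|_l$ is not summing and apply Proposition~\ref{prop:weakhard} with $p_m:=\|\cdot\|_l$ for all $m$. If $T$ has a branch, then $L_T\in\Mw(E)$. Otherwise every representing measure gives positive mass to $\{\|x\|_l=\infty\}$, so $L_T\notin\M(E)$. Thus the preimage of any set between $\Mw(E)$ and $\M(E)$ is the set of trees with a branch.
\end{proof}

\begin{rem}
Indeterminacy is essential for the negative results. Consider the Borel set of functionals which fulfill (P) and Carleman's condition for every $X_i$. There the representing measure is unique by Nussbaum's theorem \cite[Section~3.3]{IKKM22}. It depends on $L$ in a Borel way, because the graph of this dependence is Borel. So $\M(E)$ is Borel relative to this set.
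\end{rem}

\subsection{Riesz--Haviland theorem on closed subsets}\

A closed subset of $E$ need not be closed for the topology of $\RR^\NN$, as the unit sphere of $\ell^2$ shows. On the good side of the dichotomy, such sets can still be handled. The next theorem includes the summing case, where (P) and (W) imply (S) by Proposition~\ref{prop:suff} and Lemma~\ref{lem:nec}.

\begin{thm}\label{closed}
Let $E$ be polynomially dominated, let $K\subseteq E$ be closed, and let $L$ fulfill {\rm(P)} and {\rm(S)}. Then $\overline{L}(f):=\lim_nL(f\circ P_n)$ exists for every continuous polynomial $f$ on $E$. The functional $L$ has a representing measure carried by $K$ if and only if $\overline{L}(f)\geq0$ for all such $f$ which are non-negative on $K$.
\end{thm}
\begin{proof}
By Theorem~\ref{Haviland}, $L$ has a representing measure. By Proposition~\ref{prop:suff} and dominated convergence, every such measure $\mu$ satisfies $\overline{L}(f)=\int_Ef\dd\mu$. This gives the existence of the limit and the necessity of the condition.

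For the converse, choose continuous homogeneous polynomials $q_l\geq\|\cdot\|_l^{d_l}$ of degree $d_l$ and set
$$
\Phi:E\to\RR^\NN\times\RR^{\NN^2},\qquad\Phi(x):=\big(x,(q_l(x-P_mx))_{l,m}\big).
$$
By Theorem~\ref{Haviland}, the functional $g\mapsto\overline{L}(g\circ\Phi)$ has a representing measure $\nu$ carried by the closure of $\Phi(K)$. Write the points of this closure as $(x,t)$. Then $t_{l,m}\geq0$, and $\int t_{l,m}\dd\nu=\int q_l(x-P_mx)\dd\mu\to0$ as $m\to\infty$. Hence $\inf_mt_{l,m}=0$ for all $l$, almost everywhere.

Take such a point $(x,t)$ and $x^{(n)}\in K$ with $\Phi(x^{(n)})\to(x,t)$. The sequence $(x^{(n)})$ converges coordinatewise, and $\limsup_n\|x^{(n)}-P_mx^{(n)}\|_l\leq t_{l,m}^{1/d_l}$. So it is Cauchy in $E$, and $x\in K$. The first marginal of $\nu$ is the required measure.
\end{proof}

\subsection{Banach spaces}\

Combining Theorems~\ref{main-weak} and~\ref{main-strong} with Remark~\ref{rem:spaces}, we obtain:

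\begin{cor}\label{cor-Banach}
Let $E$ be an infinite dimensional Banach space with a basis.
\begin{enumerate}[(i)]
\item $\M(E)$ and $\Mw(E)$ are complete analytic.
\item $\Ms(E)$ is Borel if $E$ has a separating polynomial, and it is complete analytic otherwise.
\item For $1\leq p<\infty$, the sets $\Ms(\ell^p)$ and $\Ms(L^p[0,1])$ are Borel if and only if $p$ is an even integer. The sets $\Ms(c_0)$ and $\Ms(C[0,1])$ are complete analytic.
\end{enumerate}
\end{cor}

For instance, $L\in\Ms(\ell^4)$ if and only if (P) holds and $\sum_{i_1,\ldots,i_r}L(X_{i_1}^4\cdots X_{i_r}^4)<\infty$ for all $r$, whereas $\Ms(\ell^3)$ has no Borel description at all. For $C[0,1]$ with the Faber--Schauder basis, giving $L$ amounts to giving the mixed moments $\EE[x(t_1)\cdots x(t_r)]$ at dyadic times. So no Borel condition on these numbers decides whether they are the moments of a process with continuous paths.

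\subsection{Nuclearity and Prokhorov's condition}\

We now turn to the setting of \cite{BK}, \cite{BY75} and \cite{IKKM24}. Let $V$ be a Fr\'echet space with a basis $(X_i)_{i\in\NN}$, so that $A$ is a subalgebra of the symmetric algebra $S(V)$. The character space $X(S(V))$ is the algebraic dual of $V$ with the weak topology. A functional $L$ on $S(V)$ is \emph{continuous} if all the forms $(v_1,\ldots,v_k)\mapsto L(v_1\cdots v_k)$ are continuous. Such an $L$ is determined by its restriction to $A$, with which we identify it. The continuous functionals form a Borel set.

Let $\mathcal{R}(V)$ be the set of continuous functionals which have a representing Radon measure on $X(S(V))$. By \cite[Theorem~3.10]{IKKM22}, these are the continuous functionals whose restrictions to finitely generated subalgebras have representing measures fulfilling Prokhorov's condition.

\begin{thm}\label{main-nuclear}
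Let $V$ be an infinite dimensional Fr\'echet space with a basis. Assume that $V$ is a Banach space or that its topology is defined by Hilbertian norms. Then the following are equivalent.
\begin{enumerate}[(a)]
\item $V$ is nuclear.
\item Every continuous functional fulfilling {\rm(P)} belongs to $\mathcal{R}(V)$.
\item $\mathcal{R}(V)$ is a Borel set.
\end{enumerate}
If they fail, then $\mathcal{R}(V)$ is complete analytic.
\end{thm}
\begin{proof}
Choose monotone norms $|\cdot|_1\leq|\cdot|_2\leq\cdots$ defining the topology of $V$. For $x\in\RR^\NN$ set
$$
p_m(x):=\sup\{|\langle v,x\rangle|:\ v\in\mathrm{span}(X_i),\ |v|_m\leq1\}.
$$
The topological dual $V'$ is the increasing union of the compact subsets $\{p_m\leq m\}$ of $\RR^\NN$.

We first show that a continuous $L$ lies in $\mathcal{R}(V)$ if and only if its restriction to $A$ has a representing measure $\mu$ carried by $V'$. Given such a $\mu$ and $v\in V$, the partial sums of $v$ converge to $\langle v,\cdot\rangle$ pointwise on $V'$ and, by continuity of $L$, in every $L^{2k}(\mu)$. So $\mu$ represents $L$ on $S(V)$. The embedding of each $\{p_m\leq m\}$ into $X(S(V))$ is continuous, so the image of $\mu$ is Radon.

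Conversely, let $\nu$ be a representing Radon measure and let $C\subseteq X(S(V))$ be compact. Evaluation maps $V$ linearly into $L^\infty(C,\nu)$. This map has a closed graph, because $v\mapsto L(v^2)$ is continuous. Hence its value at $v$ has norm at most $R|v|_m$, for some $R$ and $m$. Applying this to the rational combinations of the $X_i$, we get $p_m((\chi(X_i))_i)\leq R$ for almost all $\chi\in C$. By inner regularity, the image of $\nu$ in $\RR^\NN$ is carried by $V'$. This proves the equivalence, and it shows that $\mathcal{R}(V)$ is analytic.

The implication from (a) to (b) is known (cf.\ \cite{BY75}, \cite{Schmu18}, \cite{IKKM24}). Indeed, Theorem~\ref{Haviland} gives a representing measure. Its characteristic functional is continuous since $v\mapsto L(v^2)$ is, so it is carried by $V'$ by Minlos' theorem. Clearly (b) implies (c).

Suppose that $V$ is not nuclear. Let $E$ be the closure of the finitely supported sequences in the Banach space $\{p_1<\infty\}$. The unit vectors form a basis of $E$, and the $p_m$ are monotone seminorms on $E$. We claim that, for a suitable choice of the norms $|\cdot|_m$, no $p_m$ is summing. If $V$ is a Banach space, this is Remark~\ref{rem:spaces}-(iii).

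In the Hilbertian case there is a continuous Hilbertian norm $h$ such that the inclusion $V_h'\to V_{\tilde h}'$ of the dual Hilbert spaces is not Hilbert--Schmidt for any continuous Hilbertian norm $\tilde h\geq h$. We may assume $h\leq|\cdot|_1$. Then the maps $P_n:V_h'\to E$ are contractions. Suppose that $p_m$ satisfies \eqref{eq:summing} on $E$. Apply this inequality to $(P_ny_r)_r$ with $y_r\in V_h'$, and let $n\to\infty$. It follows that $V_h'\to V_{\tilde h}'$ is $k$-summing for every continuous Hilbertian norm $\tilde h\geq|\cdot|_m$. It is then Hilbert--Schmidt by Remark~\ref{rem:spaces}-(ii), a contradiction. This proves the claim.

Now let $L_T$ be given by Proposition~\ref{prop:weakhard}. If $T$ has a branch, then $L_T\in\Mw(E)$. We have $E\subseteq V'$, and each $v\in V$ defines an element of $E'$ of norm at most $|v|_1$. So $L_T$ is continuous by \eqref{eq:cg}, and $L_T\in\mathcal{R}(V)$. If $T$ has no branch, then $\mu(p_m\geq m)$ does not tend to $0$ for any representing measure $\mu$. Since the sets $\{p_m<m\}$ increase to $V'$, we get $\mu(V')<1$, and $L_T\notin\mathcal{R}(V)$. Hence $\mathcal{R}(V)$ is complete analytic, and (c) fails.
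\end{proof}

Our proofs use the basis throughout, and the last one also uses the assumption on the norms of $V$. We leave the following undecided.

\begin{ques}
Do Theorems~\ref{main-weak} and~\ref{main-strong} have analogues for separable spaces without a basis? Does Theorem~\ref{main-nuclear} hold for every separable Fr\'echet space $V$?
\end{ques}

\begin{thebibliography}{99}
\bibitem{AJK15}
D. Alpay, P. E. T. Jorgensen and D. P. Kimsey,
{\it Moment problems in an infinite number of variables},
Infin. Dimens. Anal. Quantum Probab. Relat. Top. 18 (2015), no. 4.

\bibitem{BK}
Yu. M. Berezansky and Yu. G. Kondratiev,
{\it Spectral methods in infinite-dimensional analysis. Vol. II},
Kluwer, Dordrecht 1995.

\bibitem{Boas}
R. P. Boas,
{\it The Stieltjes moment problem for functions of bounded variation},
Bull. Amer. Math. Soc. 45 (1939), 399--404.

\bibitem{BY75}
H. J. Borchers and J. Yngvason,
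{\it Integral representations for Schwinger functionals and the moment problem over nuclear spaces},
Comm. Math. Phys. 43 (1975), 255--271.

\bibitem{Chr}
J. S. Christiansen,
{\it The moment problem associated with the Stieltjes--Wigert polynomials},
J. Math. Anal. Appl. 277 (2003), 218--245.

\bibitem{DJT}
J. Diestel, H. Jarchow and A. Tonge,
{\it Absolutely summing operators},
Cambridge University Press, Cambridge 1995.

\bibitem{GKM16}
M. Ghasemi, S. Kuhlmann and M. Marshall,
{\it Moment problem in infinitely many variables},
Israel J. Math. 212 (2016), 989--1012.

\bibitem{GJ}
R. Gonzalo and J. A. Jaramillo,
{\it Separating polynomials on Banach spaces},
Extracta Math. 12 (1997), 145--164.

\bibitem{Heg75}
G. C. Hegerfeldt,
{\it Extremal decomposition of Wightman functions and of states on nuclear $^*$-algebras by Choquet theory},
Comm. Math. Phys. 45 (1975), 133--135.

\bibitem{HR}
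D. Henrion and A. Rudi,
{\it Solving moment and polynomial optimization problems on Sobolev spaces},
arXiv:2401.07734.

\bibitem{IK17}
M. Infusino and S. Kuhlmann,
{\it Infinite dimensional moment problem: open questions and applications},
Contemp. Math. 697, 187--201, Amer. Math. Soc., Providence, RI 2017.

\bibitem{IKKM22}
M. Infusino, S. Kuhlmann, T. Kuna and P. Michalski,
{\it Projective limit techniques for the infinite dimensional moment problem},
Integral Equations Operator Theory 94 (2022), Paper No. 12.

\bibitem{IKKM24}
M. Infusino, S. Kuhlmann, T. Kuna and P. Michalski,
{\it Moment problem for algebras generated by a nuclear space},
Adv. Math. 448 (2024), arXiv:2301.12949.

\bibitem{JK}
S. Janson and S. Kaijser,
{\it Higher moments of Banach space valued random variables},
Mem. Amer. Math. Soc. 238 (2015), no. 1127.

\bibitem{Kec}
A. S. Kechris,
{\it Classical descriptive set theory},
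Grad. Texts in Math. 156, Springer, New York 1995.

\bibitem{Kur}
J. Kurzweil,
{\it On approximation in real Banach spaces},
Studia Math. 14 (1954), 214--231.

\bibitem{Schmu18}
K. Schm\"udgen,
{\it On the infinite dimensional moment problem},
Ark. Mat. 56 (2018), 441--459.

\bibitem{S73}
L. Schwartz,
{\it Radon measures on arbitrary topological spaces and cylindrical measures},
Oxford University Press, London 1973.
\end{thebibliography}
\end{document}
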